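\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Extending the Reach of the Off-Shell Higgs Portal with Polarized Like-Sign Leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study invisible hidden sector states produced through an off-shell Higgs in $Z$ fusion at a lepton collider. When the missing mass is well above the weak scale, the complete tree-level background $\ell\ell\to\ell\ell\nu\bar\nu$ reduces to the exchange of one neutrino between the two beams, and we obtain it in closed form. We use the result to design a search with like-sign beams of 80\% polarization. At 3, 6 and 14 TeV it excludes neutral scalar top partners up to 420, 730 and 1300 GeV. The strongest published projections, for unpolarized opposite-sign beams with the same energy, luminosity and acceptance, are 310, 540 and 990 GeV. The reach on the scale of the derivative portal rises from 540, 980 and 2000 GeV to 700, 1240 and 2370 GeV. In both cases the excluded rate falls by a factor of two to three. Like the projections they improve on, these results are at parton level and omit photon radiation and detector effects.
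\end{abstract}

\maketitle

\section{Introduction}

Particles without Standard Model (SM) charges can interact with us through the operator $H^\dagger H$~\cite{Patt}. If they are invisible and too heavy to appear in Higgs decays, they must be produced through an off-shell Higgs, and colliders have great difficulty finding them~\cite{Craig}. Scalar dark matter and neutral top partners are both examples.

Chacko, Cui and Hong~\cite{CCH} showed that a sub-TeV $e^+e^-$ collider can reach a total hidden mass of about 200 GeV for a coupling near unity. Associated production with a $Z$ was studied further in~\cite{Ko}. At higher energies $Z$ fusion takes over~\cite{Kanemura}, and the strongest projections we know of are those of Ruhdorfer, Salvioni and Weiler~\cite{RSW}. For scalar top partners they reach 310 GeV at a 3 TeV CLIC, 330 GeV at a 100 TeV proton collider, and 990 GeV at a 14 TeV muon collider. The lepton collider results of~\cite{CCH,Kanemura,RSW} come from parton-level simulation. A later muon collider study found that further backgrounds and detector effects reduce the sensitivity significantly, especially at large mass~\cite{RSWu}. The portal also shifts the $Zh$ cross section and electroweak observables through loops~\cite{CEM,Detering,Haisch}.

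In this paper we solve the parton-level problem analytically at large missing mass and use the solution to improve on~\cite{RSW}. Several ingredients are known. High-energy factorization with fermion exchange goes back to~\cite{Fadin}. Polarization was used against $W$ backgrounds in~\cite{CCH,Kanemura}. Like-sign $Z$ fusion was studied in~\cite{Barger}, and its use for invisible Higgs decays was noted in~\cite{Snowmass}. What is new, to our knowledge, is the closed form of the full $\ell\ell\nu\bar\nu$ background and the reach derived from it. We do not address on-shell Higgs decays.

\section{Model}

We take a real scalar $\phi$ of physical mass $m_\phi$, odd under a $Z_2$ parity, with
\begin{equation}
\mathcal L\supset-\frac{c_S}{2}|H|^2\phi^2+\frac{1}{2f^2}\,\partial_\mu\phi^2\,\partial^\mu|H|^2 .
\end{equation}
The two terms are the marginal and derivative portals, which we consider one at a time. Two complex scalar top partners, each a triplet of a hidden $SU(3)$, are equivalent to $c_S=\sqrt{12}\,y_t^2$~\cite{RSW}. This equals 3.4 for $y_t=\sqrt2\,m_t/v$.

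At leading order any hidden sector enters only through its contribution $\mathrm{Im}\,\Sigma(M^2)$ to the Higgs self-energy at missing mass $M$. For the scalar,
\begin{equation}
\mathrm{Im}\,\Sigma=\frac{v^2\beta}{32\pi}\Big(c_S-\frac{M^2}{f^2}\Big)^2,\quad
\beta=\sqrt{1-\frac{4m_\phi^2}{M^2}} .
\end{equation}

The $Z$ couplings of the leptons are $g_R=s_W^2g_Z$, $g_L=(s_W^2-\frac12)g_Z$ and $g_\nu=g_Z/2$, where $g_Z=2m_Z/v$. We use $m_Z=91.19$ GeV, $v=246.2$ GeV and
\begin{align}
\omega&=m_W^2/m_Z^2=1-s_W^2=0.777,\nonumber\\
\gamma&=\Gamma_W/m_W=0.0259,\qquad r=g_L^2/g_R^2=1.543,\nonumber\\
w&=\big(g^2/2g_Rg_\nu\big)^2=12.14 .
\end{align}
Each $\ell^-$ beam has a left-handed fraction $\epsilon=0.1$. This is the 80\% polarization assumed for electrons in~\cite{CCH}. By CP, the results also hold for $\mu^+\mu^+$ collisions~\cite{Hamada} with the opposite helicity.

\section{Signals and backgrounds}

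Outgoing lepton $i=1,2$ keeps a fraction $z_i=1-x_i$ of the light-cone momentum of its beam and has transverse momentum $p_i$. We write transverse vectors as complex numbers and define
\begin{equation}
Q_i^2=\frac{|p_i|^2}{z_i},\qquad \alpha_i=\frac{p_i}{\sqrt{z_i}\,m_Z},\qquad u_i=|\alpha_i|^2 .
\end{equation}
We work at leading power in $m_Z^2/M^2$ and $Q_i^2/M^2$, where $M^2=x_1x_2s$.

\medskip
\noindent\underline{\textbf{Signal}}

The two lepton currents give $|J_1\cdot J_2|^2=4s^2z_1z_2$. Each lepton has phase space $dx\,dQ^2/16\pi^2$, and the sum over hidden states gives $2\,\mathrm{Im}\,\Sigma$. Hence
\begin{equation}
d\sigma_S=\frac{\bar g^4}{16\pi^4}\,\frac{s\,\mathrm{Im}\,\Sigma}{v^2(M^2-m_h^2)^2}\prod_i\frac{z_i\,dx_i\,du_i}{(1+u_i)^2},
\label{sig}
\end{equation}
with $\bar g^2=(1-\epsilon)g_R^2+\epsilon g_L^2$. This is the usual effective vector boson result~\cite{Dawson}. For unpolarized beams and no cuts it reproduces the leading terms of Eqs.~(13) and (14) of~\cite{RSW}.

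\medskip
\noindent\underline{\textbf{Leading background diagrams}}

Suppose first that the neutrinos have transverse momenta much smaller than $M$. Each is then collinear with a beam, and a large $M$ forces them onto opposite sides. The six fermions form two clusters, each made of an incoming lepton, an outgoing lepton and a neutrino or antineutrino. An invariant is of order $m_Z^2$ only if it is built within one cluster.

We use an axial gauge~\cite{axial} with a timelike gauge vector $n$. Consider a boson of momentum $q$ attached to the conserved current $J$ of two fermions in one cluster. Its propagator replaces $J$ by $J-q\,(n\cdot J)/(n\cdot q)$. This vector is of order $m_Z$ and is transverse at leading power. Mixing with a Goldstone boson is also of order $m_Z$.

Every tree diagram has three propagators. If at most two of them have small denominators, the amplitude is at most $O(1/m_Z^2)$. All three are small only when a single fermion line joins the clusters, and by charge conservation that fermion is a neutrino. These diagrams are $O(\sqrt s/m_Z^3)$, so they alone survive at leading power.

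Let $\pm k$ be the total outgoing transverse momenta of the clusters. The exchanged neutrino has virtuality $-|k|^2-\delta$, where $\delta$ comes from its longitudinal components. This term matters only for $|k|\ll Q_i$. There the outgoing pairs have squared masses $Q_i^2/x_i$, so
\begin{equation}
\delta=\frac{Q_1^2Q_2^2}{x_1x_2s}=\frac{Q_1^2Q_2^2}{M^2}.
\end{equation}

\medskip
\noindent\underline{\textbf{Amplitudes}}

For a particle with momentum fraction $z_a$, let $\theta_a=p_a/z_a$. The subtracted current of a pair $a,b$ has two circular components. Up to complex conjugation they are $2\sqrt{z_az_b}\,(\theta_a-\theta_q)$ and $2\sqrt{z_az_b}\,(\theta_b-\theta_q)$. The helicity of the third fermion in the cluster selects one of them, and its spinor supplies the square root of its own momentum fraction. Therefore
\begin{align}
|\mathcal M|&=\frac{\sqrt s\,|k|}{|k|^2+\delta}\,|F_1F_2|,\nonumber\\
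F&=2\sqrt{xz}\sum_{\rm pairs}(\text{couplings})\,\frac{\theta-\theta_q}{m_V^2-q^2}.
\end{align}
There are three possible pairs.
\begin{itemize}
\item The two charged leptons couple to a $Z$ with $q^2=-Q^2$. Here $\theta-\theta_q=p/xz$ if the lepton and neutrino helicities agree, and $p/x$ otherwise.
\item The incoming lepton and a $\nu$ couple to a $W$, with $q^2=-|k-p|^2/x$ and $\theta-\theta_q=(k-p)/xz$.
\item The outgoing lepton and a $\bar\nu$ couple to a $W$, with $q^2=|p-zk|^2/xz$ and $\theta-\theta_q=(zk-p)/x$.
\end{itemize}
Write $F=2\sqrt x\,g_Rg_\nu h/m_Z$, $\kappa=\sqrt z\,k/m_Z$ and $\mathcal Z=\alpha/[x(1+u)]$. Labeling $h$ by the lepton chirality and the outgoing neutrino, we find
\begin{align}
h_{R\nu}&=z\mathcal Z,\qquad h_{R\bar\nu}=\mathcal Z,\nonumber\\
h_{L\nu}&=-\sqrt r\,\mathcal Z+\frac{\sqrt w\,(z\alpha-\kappa)}{|z\alpha-\kappa|^2+xz\omega},\label{h}\\
h_{L\bar\nu}&=-z\Big[\sqrt r\,\mathcal Z+\frac{\sqrt w\,(\alpha-\kappa)}{|\alpha-\kappa|^2-x\omega(1-i\gamma)}\Big].\nonumber
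\end{align}
The $\sqrt w$ terms are present only for the neutrino flavor of the beam. The relative signs can be checked at $k=0$, where each cluster describes elastic lepton--neutrino scattering. At small $u$ both left-handed amplitudes are then proportional to $\frac12+s_W^2$, as they must be.

The flux and phase space factors combine to
\[
\frac{d^2k}{(2\pi)^8s^2}\prod_i\frac{dx_i\,d^2p_i}{4x_iz_i}.
\]
The background is thus
\begin{equation}
d\sigma_B=\frac{g_R^4g_\nu^4}{256\pi^5s}\sum\big\langle|h^{(1)}h^{(2)}|^2\big\rangle\prod_i dx_i\frac{d^2\alpha_i}{\pi},
\label{master}
\end{equation}
where
\begin{equation}
\langle X\rangle=\int\frac{d^2k}{\pi}\,\frac{|k|^2}{(|k|^2+\delta)^2}\,X .
\end{equation}
The sum runs over the three flavors, the side that carries the $\nu$, and the chiralities, with weights $1-\epsilon$ and $\epsilon$ for each beam.

It remains to add the region $|k|\sim M$. There the only small denominators belong to bosons emitted by the two charged-lepton lines. The photon does not couple to neutrinos, so the leading process is $ZZ\to\nu\bar\nu$ with opposite transverse helicities. Its angular distribution is $(1-|t|/M^2)\,d|t|/|t|$. Matching at any $m_Z\ll K\ll M$, a $k$-independent term acquires the factor
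\begin{align}
\Lambda\equiv\langle1\rangle&=\Big(\ln\frac{K^2}{\delta}-1\Big)+\Big(\ln\frac{M^2}{K^2}-1\Big)\nonumber\\
&=2L+\ln\frac{x_1^2x_2^2}{u_1u_2}-2,\qquad L\equiv\ln\frac{s}{m_Z^2}.
\end{align}
With QED couplings this gives the known cross section $4\pi\alpha_{\rm em}^2\Lambda/M^2$ for two virtual transverse photons to produce a massless fermion pair~\cite{Budnev}.

Equation~(\ref{h}) shows why the choice of beams matters. The largest term is the $W$ resonance in $h_{L\bar\nu}$, which needs a left-handed lepton. With like-sign beams only one side can resonate, since the other side carries a $\nu$. On that other side the $W$ and $Z$ terms interfere destructively.

\medskip
\noindent\underline{\textbf{Transverse integrals}}

We require $u_i<u_m$, and put the $\nu$ on side 1 and the $\bar\nu$ on side 2. We treat the resonance in the narrow-width approximation,
\begin{equation}
|h_{L\bar\nu}|^2\to z^2\Big[r|\mathcal Z|^2+\frac{\pi w}{\gamma}\,\delta\big(|\alpha-\kappa|^2-x\omega\big)\Big].
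\end{equation}
As a check, $(g_Rg_\nu)^2/8\pi^2$ times the resonant weight equals $(g^2/2)\,3z^2\,{\rm BR}(W\to\ell\nu)$. This is the decay spectrum of a $W$ of helicity $-1$.

For a given point on the resonance circle, the cut on $u_2$ confines $\kappa_2$ to a disc containing the origin. The distances from the origin to the edge in opposite directions have product $u_m-x_2\omega$. Also, $u_2=x_2\omega$ at $k=0$. If side 1 is independent of $k$, the integral is therefore
\begin{equation}
\ell_W=L+\ln\frac{x_1(u_m-x_2\omega)}{u_1z_2\,\omega}-1 .
\end{equation}

For the $W$ term in $h_{L\nu}$, drop the index 1 and set $A=z\alpha$, $\rho=|A-\kappa|^2$, $\zeta=xz\omega$ and $d=z\delta/m_Z^2$. At fixed $\rho$ the azimuthal average of $1/|\kappa|^2$ is $1/|\rho-|A|^2|$. Integrating over $\rho$ for small $d$ gives
\begin{equation}
\Big\langle\frac1{\rho+\zeta}\Big\rangle=\frac{\ell}{|A|^2+\zeta},\quad
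\ell=\ln\frac{(|A|^2+\zeta)^2}{\zeta d}-1 .
\end{equation}
The square of the $W$ term follows by multiplying by $\zeta$ and differentiating in $\zeta$. The interference follows from $2\,{\rm Re}\,A^*(A-\kappa)=|A|^2+\rho-|\kappa|^2$. With $b=x\omega/z$, the result is $\langle|h_{L\nu}|^2\rangle=r|\mathcal Z|^2\Lambda+e$, where
\begin{align}
e={}&\frac{w\,[u(\ell-1)+b]}{z^2(u+b)^2}\nonumber\\
&-\frac{2\sqrt{wr}}{xz(1+u)}\Big[\frac{u\,\ell}{u+b}-\ln\Big(1+\frac ub\Big)\Big],\label{e}\\
\ell={}&L+\ln\frac{x_2}{u_2}+\ln\frac{z^2(u+b)^2}{\omega u}-1 .\nonumber
\end{align}
When $|h_{L\nu}|^2$ multiplies the resonance, we drop the cut on $u_2$. The integrand is positive, so this can only increase the background.

Let $T_i=|\mathcal Z_i|^2$, and let $\mathcal L_{\rm int}$ be the integrated luminosity. The number of background events obeys
\begin{equation}
B\le\frac{g_R^4g_\nu^4}{256\pi^5}\,\frac{\mathcal L_{\rm int}}{s}\,(\hat B_Z+\hat B_W),
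\label{B}
\end{equation}
where $g_R^4g_\nu^4/256\pi^5=1.79\times10^{-10}$ and
\begin{align}
\hat B_Z={}&2\int dx_1dx_2\,du_1du_2\;(1-\epsilon+\epsilon rz_2^2)\,T_2\nonumber\\
&\times\Big\{3\big[(1-\epsilon)z_1^2+\epsilon r\big]T_1\Lambda+\epsilon\,e\Big\},\label{BZ}\\
\hat B_W={}&\frac{2\pi w\epsilon}{\gamma}\int dx_1dx_2\,du_1\;z_2^2\nonumber\\
&\times\Big\{(1-\epsilon)z_1^2T_1\ell_W+\epsilon\,(rT_1\Lambda+e)\Big\}_{u_2=x_2\omega}.\label{BW}
\end{align}
The factors of 2 count the exchange of the two sides.

\section{Analysis}

\subsection{Selection}

We require
\begin{equation}
M>x_0\sqrt s,\qquad x_i<0.7,\qquad Q_i^2<5m_Z^2 .
\end{equation}
For the marginal portal we set $x_0=2m_\phi/\sqrt s$. For the derivative portal we set $x_0=0.3$ and, as in~\cite{RSW}, $m_\phi=100$ GeV.

We adopt the luminosities and acceptance of~\cite{RSW}. The latter is $p_T>10$ GeV, with $|\eta|<5$ at 3 TeV and $|\eta|<6$ at higher energies. It translates into $u>0.012/z$ and $u>z\,s\,e^{-2\eta_{\max}}/m_Z^2$. To be conservative, we impose a stronger constant cut $u>u_0$ on the signal and no lower cut on the background. We also use the statistical criterion of~\cite{RSW}, $S/\sqrt{S+B}=1.64$ for 95\% CL.

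Equation~(\ref{sig}) then gives
\begin{equation}
S\ge5.28\times10^{-9}\,\frac{\mathcal L_{\rm int}}{s}\,U^2\times
\begin{cases}c_S^2\,J,\\ s^2J_d/f^4,\end{cases}
\label{S}
\end{equation}
where $U=1/(1+u_0)-1/6$ and
\begin{equation}
J=\int dx_1dx_2\,\frac{z_1z_2\beta}{x_1^2x_2^2},\quad J_d=\int dx_1dx_2\,z_1z_2 .
\end{equation}
We have dropped the enhancement from $m_h$ in the Higgs propagator. For the derivative portal it outweighs the factor $\beta$. At $x_0=0.3$ one has $J_d=0.070$.

The $u$ integrals in Eqs.~(\ref{BZ}) and (\ref{BW}) involve $\int_0^5u\,du/(1+u)^2=0.958$, and the mean of $\ln u$ with this weight, which is 0.61. They also involve $\int_0^5e\,du=e_0[L+\ln(x_2/u_2)]+e_1$, with the following sample values.
\begin{center}
\begin{tabular}{ccccccc}
\hline
$x_1$ & 0.07 & 0.12 & 0.2 & 0.325 & 0.5 & 0.7\\
\hline
$e_0$ & $-167$ & $-81$ & $-33$ & $-3.9$ & 19 & 49\\
$e_1$ & 740 & 360 & 176 & 84 & 37 & 13\\
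\hline
\end{tabular}
\end{center}
The $x_2$ integral is elementary. Four-point Gauss quadrature in $\ln x_1$ then gives the background entries of Table~\ref{tab:int} to a few percent.

\begin{table}[h]
\begin{tabular}{cccc}
\hline
$x_0$ & $J$ & $\hat B_Z$ & $\hat B_W$\\
\hline
0.07 & 286 & $6460L-39600$ & $4490L-14300$\\
0.14 & 34.4 & $876L-4180$ & $905L-1560$\\
0.20 & 9.5 & $271L-1100$ & $373L-330$\\
0.25 & 3.78 & $120L-431$ & $209L-79$\\
0.30 & 1.61 & $58L-184$ & $128L-4$\\
\hline
\end{tabular}
\caption{Signal and background integrals for $\epsilon=0.1$.\label{tab:int}}
\end{table}

The background does not depend on the hidden sector. Table~\ref{tab:int} and Eq.~(\ref{sig}) therefore give a limit for any $\mathrm{Im}\,\Sigma$.

\subsection{Like-sign colliders}

\noindent\underline{\textbf{3 TeV run}}

With 3 ab$^{-1}$ we have $\mathcal L_{\rm int}/s=1.30\times10^8$ and $L=6.99$. Taking $u_0=0.05$ gives $U=0.786$. The yields and limits are as follows.
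\begin{center}
\begin{tabular}{lccc}
\hline
$m_\phi$ (GeV) & 300 & 375 & 450\\
\hline
$B$ & 71 & 42 & 26\\
$S/c_S^2$ & 4.02 & 1.60 & 0.68\\
limit on $c_S$ & 1.95 & 2.74 & 3.79\\
\hline
\end{tabular}
\end{center}
For the derivative portal $B=26$ and $S=0.0296\,s^2/f^4$, which gives $f>700$ GeV.

For $M>600$ GeV the background is 0.024 fb. With unpolarized beams the same formulas give about 0.2 fb. This is of the same order as the 0.39 fb simulated in~\cite{RSW} for $M>560$ GeV, with opposite charges and different cuts. Polarization thus removes about 90\% of the background and 31\% of the signal.

\medskip
\noindent\underline{\textbf{6 TeV run}}

With 6 ab$^{-1}$ we have $\mathcal L_{\rm int}/s=6.49\times10^7$ and $L=8.37$. We again take $u_0=0.05$.
\begin{center}
\begin{tabular}{lccc}
\hline
$m_\phi$ (GeV) & 420 & 600 & 750\\
\hline
$B$ & 107 & 46 & 26\\
$S/c_S^2$ & 7.28 & 2.01 & 0.80\\
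limit on $c_S$ & 1.59 & 2.50 & 3.51\\
\hline
\end{tabular}
\end{center}
For the derivative portal $B=16$ and $S=0.0148\,s^2/f^4$, which gives $f>1240$ GeV.

\medskip
\noindent\underline{\textbf{14 TeV run}}

With 14 ab$^{-1}$ we have $\mathcal L_{\rm int}/s=2.78\times10^7$ and $L=10.07$. The acceptance now calls for $u_0=0.145$, so $U=0.707$.
\begin{center}
\begin{tabular}{lccc}
\hline
$m_\phi$ (GeV) & 490 & 980 & 1400\\
\hline
$B$ & 280 & 61 & 25\\
$S/c_S^2$ & 21.0 & 2.52 & 0.70\\
limit on $c_S$ & 1.17 & 2.37 & 3.73\\
\hline
\end{tabular}
\end{center}
A coupling of 1.2 is probed up to a total hidden mass of about 1 TeV. For the derivative portal $B=8.4$ and $S=0.00513\,s^2/f^4$, which gives $f>2370$ GeV.

\subsection{Combined results}

Table~\ref{tab:comp} compares these limits with Table 2 of~\cite{RSW}. The masses are obtained by interpolating $\ln c_S$ in $\ln m_\phi$.

\begin{table}[h]
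\begin{tabular}{lccc}
\hline
$\sqrt s$ (TeV) & 3 & 6 & 14\\
\hline
$m_\phi$, Ref.~\cite{RSW} & 310 & 540 & 990\\
$m_\phi$, this work & 420 & 730 & 1300\\
\hline
$f$, Ref.~\cite{RSW} & 540 & 980 & 2000\\
$f$, this work & 700 & 1240 & 2370\\
\hline
\end{tabular}
\caption{Parton-level 95\% CL reach in GeV on the top partner mass and on the derivative portal scale. Ref.~\cite{RSW} uses unpolarized opposite-sign beams. This work uses polarized like-sign beams.\label{tab:comp}}
\end{table}

At the masses where the reach of~\cite{RSW} ends, we exclude $c_S>2.0$, 2.2 and 2.4 instead of 3.4. For both portals the excluded rate is lower by a factor between 2 and 3. If the top partner coupling is evaluated with the running value $y_t=0.94$, our mass reach is 400, 680 and 1200 GeV, which is still higher at every energy.

For comparison, a heavy $\phi$ shifts the $Zh$ cross section by the fraction $-c_S^2v^2/(192\pi^2m_\phi^2)$~\cite{CEM}. A precision of 0.21\% at FCC-ee~\cite{Detering} then reaches $m_\phi\approx330$ GeV for $c_S=3.4$.

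We have made two approximations to the tree-level result. Power corrections are of relative order $Q^2/M^2$, which is below 12\% throughout the selected regions. From Eq.~(\ref{h}) we estimate the terms omitted in the narrow-width approximation, relative to the resonance, as
\begin{equation}
\frac{\gamma}{\pi}\Big[\ln\frac{u_m}{x_2\omega}+\frac{2}{x_2}\sqrt{\frac rw}\,\ln(1+u_m)\Big].
\end{equation}
This is below 10\% for the dominant values $x_2\gtrsim0.2$. The comparison is insensitive to errors of this size. Raising $B$ by 30\% lowers the mass reach by about 4\% and the reach in $f$ by about 3\%.

\section{Conclusion}

We have obtained the complete tree-level $\ell\ell\nu\bar\nu$ background to invisible $Z$ fusion at large missing mass, in Eqs.~(\ref{h}) and (\ref{master}). With polarized like-sign beams it allows a mass reach 30--35\% beyond the strongest published projections, and a reach 18--30\% higher in the scale of the derivative portal.

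The improvement has two limitations. First, it comes from a different running mode. We have assumed that both beams can be polarized and that the like-sign luminosity equals the opposite-sign one.

Second, it is established only at the parton level at which Refs.~\cite{CCH,Kanemura,RSW} are formulated. An undetected collinear photon can make an event of small missing mass look like one of large missing mass. Such backgrounds do not fall as $1/s$, and polarization suppresses only their $W$-induced part. Unless the photons can be vetoed, we expect them to exceed the background computed here by an order of magnitude or more. We therefore do not claim an improvement over the detector-level analysis of~\cite{RSWu}. How much of the gain survives radiation and detector effects remains open.

\end{document}
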